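\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inequality}[theorem]{Inequality}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\E}{\mathbb E}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hG}{\widehat G}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }
\title{Avoiding small subgraphs in Achlioptas processes\\ with few or many choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In each round of the Achlioptas process with parameter $r$, a player sees $r$ random edges on $n$ vertices and keeps one. Krivelevich, Loh and Sudakov found the order of magnitude of the time for which a cycle, a clique or $K_{t,t}$ can be avoided when $r$ is constant, and M\"utze, Sp\"ohel and Thomas did the same for all graphs.

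We let $r$ grow with $n$. We determine the threshold for the triangle for every $r$, for all odd cycles when $r\le c\log n$, and for even cycles and $K_{t,t}$ when $r$ is below an explicit power of $n$. For cliques and $r=o(\log n)$, we show that the known formula must be multiplied by $\exp((\gamma_t+o(1))r)$, where $\gamma_t>0$. For constant $r$ we find the exact limit of the optimal survival probability in all three families, apart from two cases.
\end{abstract}

\section{Introduction}

If random edges are added one by one to the empty graph on $n$ vertices, a fixed graph $H$ appears at a time governed by its densest subgraph. Achlioptas proposed to study how such events can be postponed when there is some choice in each round. The first results concerned the giant component \cite{BF}. Here we consider the appearance of $H$.

The model is as follows. In each round the player is offered $r$ independent uniformly random non-edges of the current graph, and must add one of them. The player loses on creating a copy of $H$. We call $m^*$ a \emph{threshold} if for $m\ll m^*$ some online strategy survives $m$ rounds with high probability (\whp), while for $m\gg m^*$ every strategy fails to do so \whp.

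Throughout, $H$ is one of $C_t$ ($t\ge3$), $K_t$ ($t\ge4$) and $K_{t,t}$ ($t\ge3$), and has $v$ vertices and $h$ edges. Let $s=1$ for cycles and $s=\lfloor\log_r((r-1)t+1)\rfloor$ otherwise, and put
\[
\theta=\frac{r^s(v-2)+2}{r^s(h-s)+\frac{r^s-1}{r-1}},\qquad M=n^{2-\theta},\qquad \delta=M^{-1/r}.
\]
Krivelevich, Loh and Sudakov \cite{KLS} proved that $M$ is the threshold when $r$ is constant. M\"utze, Sp\"ohel and Thomas \cite{MST} then found the threshold for every graph, again for constant $r$ and up to constant factors. A growing parameter has been studied for building Hamilton cycles \cite{KLuS} and for creating small subgraphs \cite{KS}. Our main result treats avoidance with a growing parameter. The three families turn out to behave quite differently.

\begin{theorem}\label{main}
Let $r=r(n)\ge2$, and fix $\zeta>0$.
\begin{description}
\item[(i)] Let $t$ be odd, and put
\[
L=\min\big\{M,(n^t/r)^{1/(t-1)}\big\},\qquad F=\big(1+L^{1/r}\big)^r .
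\]
There is $c=c(t)>0$ such that the threshold for avoiding $C_t$ is $F$ when $r\le c\log n$. For every $r$, the threshold for avoiding the triangle is $\frac{n^2}{r}\log\big(1+\frac{rF}{n^2}\big)$.

\item[(ii)] Let $t\ge4$ and $1\ll r\ll\log n$, and define $\gamma_t$ by \eqref{gamma}. Then \whp\ $K_t$ can be avoided for $Me^{(\gamma_t-\zeta)r}$ rounds, and \whp\ every strategy loses within $Me^{(\gamma_t+\zeta)r}$ rounds. Here $0<\gamma_t\le1$ and $\gamma_t=1-O(\log t/t)$.

\item[(iii)] Let $(\alpha,\beta)=(\frac{k-1}{2k-1},\frac1{k-1})$ if $H=C_{2k}$, and $(\alpha,\beta)=(\frac1{t+1},t-1)$ if $H=K_{t,t}$. For $r\le n^{\alpha-\zeta}$, the threshold for avoiding $H$ is
\[
M\big(1+\delta^{h-v}\log(1+r\delta)\big)^{1/(h-1)}.
\]
For $r\ge n^{\alpha+\zeta}$ and $H\in\{C_4,C_6,C_{10},K_{3,3}\}$, it is $\min\{nr^\beta,\ex(n,H)\}$.
\end{description}
\end{theorem}

\noindent\textbf{Remark.} The triangle threshold becomes quadratic near $r=1.55\log n$, well before the $2\log_2n\approx2.89\log n$ choices needed to respect a fixed bipartition.

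Part (iii) is related to the Tur\'an problem in $G(n,p)$. For even cycles and $\log^2n\le r\le n^c$, it can be deduced from theorems of Kohayakawa, Kreuter and Steger \cite{KKS} and of Bohman and Keevash \cite{BK}. For $r\ge\log n$, the work of Morris and Saxton \cite{MS} gives it up to polylogarithmic factors. The last sentence of (iii) uses their upper bound and an online version of their construction. It shows that $\alpha$ is optimal for those four graphs.

\medskip
Our second result sharpens the theorem of \cite{KLS} in its own range. Call a function $w$ on $[0,1]^2$ \emph{feasible} if it is the symmetrized density of the point that some randomized rule selects from $r$ independent uniform points. Write $t(J,w)$ for the homomorphism density of a graph $J$ in $w$, and let
\[
\mu_*=\inf_{w\text{ feasible}}\ \sum_{S\subset E(H),\,|S|=s}t(H-S,w),
\]
except that $\mu_*=3$ when $(H,r)=(K_4,2)$. Define
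\[
y_s=h-s,\quad c_s=\frac{\mu_*}{|\mathrm{Aut}\,H|},\qquad y_{k-1}=ry_k+1,\quad c_{k-1}=\frac{(2kc_k)^r}{2y_{k-1}}\quad(1\le k\le s).
\]

\begin{theorem}\label{law}
Fix $r\ge2$ and $x>0$, and suppose $(H,r)\ne(K_4,3),(K_5,2)$. The maximum, over all strategies, of the probability of surviving $xM/2$ rounds tends to $\exp(-c_0x^{y_0})$. We have $c_0>0$, and $\mu_*=\binom hs$ for cycles and for $K_{t,t}$.
\end{theorem}

Thus the limit for $C_t$ is $\exp(-x^y/(2y))$ with $y=r(t-1)+1$. For $K_4$ with two choices it is $\exp(-x^{19}/49248)$.

Section 2 collects tools. Section 3 contains the general argument, which compares an arbitrary strategy with a dense weighted graph. We prove Theorem \ref{main} in Sections 4--6 and Theorem \ref{law} in Section 7. Section 8 lists what remains open, and some calculations are left to the appendix.

\section{Preliminaries}

\subsection{Notation and terminology}

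Logarithms are natural, inessential roundings are omitted, and $c,C$ denote positive constants that may change from line to line. Let $E$ be the set of all $N=\binom n2$ pairs. For a measure $\mu$ on $E$, we write $\mu(\psi)$ for the integral of $\psi$ and $|\mu|$ for the total mass. Copies of $H$ are edge sets. A pair $g$ is \emph{closed} by a graph $G$ if $Q-g\subset G$ for some copy $Q\ni g$ of $H$, and \emph{open} otherwise.

A \emph{kernel} is a nonnegative symmetric $n\times n$ matrix $w$, and $\E w$ is its average entry. Delete an edge from $H$, map its ends to $x,y$, and map the other vertices independently and uniformly to $[n]$. Let $T_w(x,y)$ be the expected product of $w$ over the $h-1$ remaining edges.

We pass to subsequences freely. For bounded $r$, the thresholds in Theorem \ref{main} are $\Theta(M)$ and \cite{KLS} applies. So in Sections 4--6 we assume $r\to\infty$. Then $s=1$ and
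\[
\delta=(M/m_0)^{h-1}=n^{-o(1)},\qquad\text{where } m_0=n^{2-(v-2)/(h-1)}.
\]
In upper bounds we may decrease $m$ as long as it stays of larger order than the claimed threshold, and it suffices to show that the player loses within $2m$ rounds.

\subsection{Extremal combinatorics}

The first lemma is a weighted form of F\"uredi's observation \cite{Fu} that a graph has essentially at least as many pairs with a common neighbor as it has edges.

\begin{lemma}\label{walk}
Let $H=C_{\ell+1}$, let $0\le U\le1$ be a kernel, and let $\varphi(z)=1-e^{-Kz}$ with $K>0$. Then $\E\varphi(T_U)\ge\E U-\ell K^{-1/(\ell-1)}$.
\end{lemma}
\begin{proof}
Let $d(x)=\E_yU(x,y)$. Consider the random walk $z_0,z_1,\dots$ with transition probabilities proportional to $U$, and put $d_i=d(z_i)$. For the walk started at $x$, the mean of $d_0\cdots d_{\ell-2}U(z_{\ell-1},y)$ is $T_U(x,y)$. By concavity, $\varphi(T_U(x,y))$ is at least the mean of $\varphi(d_0\cdots d_{\ell-2})U(z_{\ell-1},y)$. Averaging over $x,y$ and passing to the stationary walk gives
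\[
\E\varphi(T_U)\ge\E U\cdot\E_{\rm stat}\big[\varphi(\min_{i<\ell}d_i^{\ell-1})\,d_{\ell-1}/d_0\big].
\]
By reversibility we may replace $d_{\ell-1}/d_0$ by $\frac12(d_{\ell-1}/d_0+d_0/d_{\ell-1})\ge1$. The right side is therefore at least $\E U-\ell\,\E_x[d(x)\exp(-Kd(x)^{\ell-1})]$, which suffices.
\end{proof}

\begin{lemma}\label{bip}
Let $H$ be $C_{2k}$ or $K_{t,t}$, and let $K\ge1$. If a kernel $w$ has mean $\tau$ and $T_w\le K$ on its support, then
\[
\E\min\{T_w,1\}\ge c\min\big\{\tau^{h-1},(\tau^{h-1}/K)^{1/(h-v+1)}\big\}.
\]
\end{lemma}
\begin{proof}
Choose $an$ rows and $bn$ columns to maximize $\sigma/(ab)^{1/h}$, where $\sigma$ is the contribution of this rectangle to $\E w$. Then $\sigma\ge\tau(ab)^{1/h}$. Set all other entries to zero. By maximality, the rows of mean above $4^h\sigma/a$ contribute at most $\sigma/4$, and so do the columns of mean above $4^h\sigma/b$. Set these to zero too, and call the result $u$. Regard $u$ as an operator for the uniform probability measure. With $\Delta=\sigma^2/(ab)$, Schur's test gives $\|u\|^2\le C\Delta$.

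Let $P=(uu^*)^ju$, where $j\ge1$ is fixed. Repeatedly deleting rows of mean below $\sigma/(8a)$ and columns of mean below $\sigma/(8b)$ leaves mass at least $\sigma/4$. Hence $\E P\ge c\sigma\Delta^j$. If $P\le Z$ on the support of $u$, then
\[
\E P^2=\mathrm{tr}(uu^*)^{2j+1}\le C\Delta^j\,\mathrm{tr}(uu^*)^{j+1}=C\Delta^j\,\E[uP]\le C\sigma\Delta^jZ .
\]
Consequently, with new constants,
\begin{equation}\label{range}
\E\big[P\cdot\mathbf 1\{c\sigma\Delta^j\le P\le CZ\}\big]\ge c\sigma\Delta^j .
\end{equation}
For $C_{2k}$ take $j=k-1$ and $Z=K$. Since $T_w\ge P$ and $\sigma\Delta^{k-1}\ge\tau^{h-1}$, we are done.

For $K_{t,t}$ take $j=1$, and put $\ell=(t-1)^2=h-v+1$. Let $D\le C\Delta$ be the product of the means of row $x$ and column $y$. Count $K_{t-1,t-1}$ between the weighted neighborhoods of $x$ and $y$. Two applications of Jensen's inequality give
\[
T_w\ge D^{t-1}(P/D)^\ell\ge c\lambda Y^\ell,\qquad\text{where } Y=\frac P{\sigma\Delta},\quad\lambda=\sigma^\ell\Delta^{t-1}\ge\tau^{h-1}.
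\]
So we may take $Z=C\sigma\Delta(K/\lambda)^{1/\ell}$. On the range in \eqref{range} we have $\min\{T_w,1\}\ge cY\min\{\lambda,(\lambda/K)^{1/\ell}\}$, and the lemma follows.
\end{proof}

\subsection{Random graphs}

Freedman's inequality \cite{Fr} states that a martingale with increments at most $R$ in absolute value and predictable variation at most $V$ ever moves by $x$ with probability at most $2\exp(-x^2/(2V+2Rx))$.

The \emph{$H$-free process} repeatedly adds a uniformly random open non-edge. By \cite[Theorem 1.4]{BK}, \whp\ it has at least
\begin{equation}\label{bk}
\tfrac14n^2\exp\big(-C(i/m_0)^{h-1}\big)
\end{equation}
open non-edges after $i$ steps, for all $i\le cm_0(\log n)^{1/(h-1)}$.

\begin{lemma}\label{mom}
Suppose that $G$ is built by adding at most one new pair per step. Let $\pi_i(f)$ be the conditional probability of adding $f$ at step $i$, and suppose that always $\sum_i\pi_i(f)\le p_f$.
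\begin{description}
\item[(i)] $\mathbb P[S\subset G]\le\prod_{f\in S}p_f$ for every $S\subset E$.
\item[(ii)] Let $Y=\sum_{|S|=k}a_S\mathbf 1\{S\subset G\}$ with $a_S\ge0$. If $\sum_{S\supset T}a_S\prod_{f\in S\setminus T}p_f\le K$ for all $T$, including $T=\emptyset$, then $\E Y^j\le C_{j,k}K^j$.
\end{description}
\end{lemma}
\begin{proof}
Expanding the product shows that $\prod_{f\in S\setminus G_i}(p_f-\sum_{j\le i}\pi_j(f))$ is a nonnegative supermartingale. It equals $1$ once $S\subset G_i$, which proves (i). For (ii), expand $Y^j$ and use (i). Each set meets the union of the earlier ones in one of at most $2^{jk}$ sets $T$.
\end{proof}

We will always have $m=o(n^2)$. Let $\rho_i$ be the conditional law of the edge chosen in round $i$, and let $\delta_i$ be the proportion of pairs closed after that round. For any strategy and $i\le m$,
\begin{equation}\label{basic}
\rho_i(f)\le2r/N,\qquad\rho_i(S)\ge(|S\setminus G_{i-1}|/N)^r.
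\end{equation}
The player loses if all offers are closed. So for any $\omega\to\infty$, \whp\ either the player loses within $2m$ rounds or
\begin{equation}\label{alive}
\delta_m\le(1-m/N)(\omega/m)^{1/r}.
\end{equation}
If $m\gg M$, taking $\omega=m/M$ gives $\delta_m\le\delta$.

Suppose instead that the player ranks the pairs and takes the best open offer, choosing the first in case of a tie. Let $u(f)$ be the proportion of pairs not ranked strictly above $f$. As long as at most $\xi N$ pairs above $f$ are closed,
\begin{equation}\label{rank}
\rho_i(f)\le\frac rN\,(u(f)+\xi)^{r-1}(1-m/N)^{-r}.
\end{equation}

\begin{lemma}\label{greedy}
If $r\to\infty$ and $m\ll M$, then taking the first open offer survives $m$ rounds \whp.
\end{lemma}
\begin{proof}
Stop when $\delta_i>\delta/3$ or no offer is open. Until then each pair is added with probability at most $2/N$ per round. By Lemma \ref{mom}(i), the expected final proportion of closed pairs is $O((m/m_0)^{h-1})=o(\delta)$. The probability of stopping for the second reason is at most $m\delta^r=o(1)$.
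\end{proof}

\section{The general argument}

We show that no strategy keeps substantially more pairs open than a Poisson approximation predicts. The use of dual functions follows the transference method of Conlon and Gowers \cite{CG}. The doubling step is as in \cite{CFZ}, and the greedy approximation is as in \cite{TTV}.

Fix $0<\eta<1$, and put $q=m_0n^{-\eta}$ and $B=n^\epsilon$. Call a quantity \emph{small} if its absolute value is at most $n^{-c}B^{O(1)}$, where both constants depend only on $\eta$ and $H$. Only finitely many such bounds occur. We choose $\epsilon>0$ last, so that each of them is below $n^{-c/2}$ and below $B^{-2}$. A family $\mathcal F$ is \emph{thin} if $(\log|\mathcal F|)/m_0$ is small.

Let $\nu$ be a probability measure on $E$ with $\max\nu\le n^{-\eta}/m_0$. A process as in Lemma \ref{mom}, with $m$ steps, is \emph{tame} if $\pi_i\le b\nu$ for some number $b\le B$ with $bm\le Bm_0$. For a tame process define the measures
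\[
\hG_i=\frac{\mathbf 1_{G_i}}{m_0},\qquad W_i=\frac1{m_0}\sum_{j\le i}\pi_j\le B\nu,\qquad\Gamma=\hG_m+B\nu .
\]

\subsection{Counting subgraphs}

A \emph{form} is an expression $\Lambda(\mu_1,\dots,\mu_k)=\sum A(f_1,\dots,f_k)\prod_j\mu_j(f_j)$, where $k\le2h$ and $A\ge0$ vanishes on tuples with a repeated entry. A pair placed in a slot stands for the unit mass at that pair. Filling all slots but one gives a \emph{dual function} on $E$. Write $\Lambda(f_I;\mu)$ for the value with pairs $f_I$ in the slots of $I$ and $\mu$ in the others. The form is \emph{spread at} $I\ne\emptyset$ if always $\Lambda(f_I;\nu)\le B^{O(1)}q^{|I|-1}$.

\begin{lemma}\label{count}
Let $\Lambda$ be spread at every nonempty $I$. There is a deterministic family $\mathcal N$ of functions bounded by $B^{O(1)}$, with $\log|\mathcal N|\le m_0n^{-\eta/2}B^{O(1)}$, such that the following hold.
\begin{description}
\item[(i)] Every dual function of measures at most $B\nu$ has small uniform distance from $\mathcal N$.
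\item[(ii)] In a tame process, \whp\ $(\hG_i-W_i)(D)$ is small for all $i$ and all dual functions $D$ of measures at most $\Gamma$.
\end{description}
The same holds with $m_0$ replaced throughout by any number in $[n,n^2]$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{mom}(ii) with $p_f=Bm_0\nu(f)$ and a large constant $j$. Since $q\le m_0$, \whp\ $|\Gamma|\le B^{O(1)}$ and $\Lambda(f_I;\Gamma)\le B^{O(1)}q^{|I|-1}$ for all $I$ and $f_I$. For $B\nu$ in place of $\Gamma$ these bounds always hold.

Given the measures defining a dual function, round them one measure at a time to multiples of $1/m_1$, where $m_1=m_0n^{-\eta/2}$. Round the values independently and without bias. When slot $j\notin I$ is rounded, the value of the form with $f_I$ fixed is a linear function of that slot. Its mean is at most $B^{O(1)}q^{|I|-1}$, and its coefficients are at most $B^{O(1)}q^{|I|}$. By Bernstein's inequality, some rounding changes each of these polynomially many values by at most $B^{O(1)}q^{|I|-1}\sqrt{q/m_1}$, and changes the total mass by at most $1$. So the bounds persist for the next slot, and the dual function changes uniformly by a small amount.

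Let $\mathcal N$ consist of those dual functions of rounded measures of mass $B^{O(1)}$ that are bounded by $B^{O(1)}$. It has the required size, and (i) follows. For $D\in\mathcal N$, the martingale $(\hG_i-W_i)(D)$ has increments and predictable variation at most $B^{O(1)}/m_0$. It ever exceeds $n^{-\eta/5}$ in absolute value with probability at most $2\exp(-m_0n^{-2\eta/5}/B^{O(1)})$. A union bound gives (ii).
\end{proof}

\subsection{Counting closed pairs}

Give each copy $Q$ of $H$ a weight $\kappa(Q)\in[0,1]$. From now on $\Lambda$ is the symmetric form with
\[
A(f_1,\dots,f_h)=m_0^{h-1}\kappa(\{f_1,\dots,f_h\})/(h-1)!,
\]
where $\kappa=0$ on sets that are not copies. We assume that $\Lambda$ is spread at every $I$ with $1\le|I|\le h-1$. Put $X_i=\Lambda(\cdot,W_i,\dots,W_i)$.

\begin{lemma}\label{double}\mbox{}
\begin{description}
\item[(i)] There is a deterministic thin family $\mathcal X$ of functions with values in $[0,B^{O(1)}]$, such that every dual function of measures at most $B\nu$ has small $L^2(\nu)$-distance from $\mathcal X$.
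\item[(ii)] In a tame process, \whp\ $\Lambda(\cdot,\mu,\hG_i,\dots,\hG_i)-\Lambda(\cdot,\mu,W_i,\dots,W_i)$ has small $L^2(\nu)$-norm for all $i$ and all $0\le\mu\le\nu$.
\end{description}
\end{lemma}
\begin{proof}
Let $\Lambda'$ be the form on $2h-2$ slots with coefficients $\sum_g\nu(g)A(g,\mathbf f)A(g,\mathbf f')$ on tuples $(\mathbf f,\mathbf f')$ without repetitions. Fix sets $I,I'$ of slots in the two halves, with $|I|\ge|I'|$ and $I\ne\emptyset$. The corresponding value is at most
\[
\Lambda(f_I;\nu)\max_g\Lambda(g,f'_{I'};\nu).
\]
This is at most $B^{O(1)}q^{|I|+|I'|-1}$ unless $|I|=|I'|=h-1$, in which case it is at most $B^{O(1)}q^{h-2}m_0^{h-1}$. So Lemma \ref{count} applies to $\Lambda'$, with $\eta/3$ in place of $\eta$.

By Lemma \ref{mom}(ii), \whp\ for all $f,g$,
\begin{equation}\label{ext}
\Lambda(g,\nu;\Gamma)\le B^{O(1)},\qquad\Lambda(g,f,\nu;\Gamma)\le B^{O(1)}q,\qquad\Lambda(g,f;\Gamma)\le B^{O(1)}m_0,
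\end{equation}
where $\Gamma$ fills the remaining slots. Let $R=\Lambda(\cdot,\mu_2,\dots,\mu_h)$ for signed measures with $\pm\mu_2\le B\nu$ and $\pm\mu_j\le\Gamma$. Then $\nu(R^2)$ equals $\Lambda'(\mu_2,\dots,\mu_h,\mu_2,\dots,\mu_h)$ plus terms in which the two halves share a pair $f$. By \eqref{ext}, those terms total at most
\[
B^{O(1)}\max_f\big(\Gamma(f)q+\nu(f)m_0\big),
\]
which is small. If all $\pm\mu_j\le B\nu$, this estimate is deterministic. Part (ii) now follows by replacing $\hG_i$ with $W_i$ one slot at a time and applying Lemma \ref{count}(ii) to $\Lambda'$.

For (i), let $\mathcal N$ be the family for $\Lambda'$, with members bounded by $K=B^{O(1)}$, and put $\xi=n^{-\eta/24}$. Given $0\le\phi\le B$, start with $\phi'=0$. While $\nu((\phi-\phi')D)>\xi$ for some $D\in\pm\mathcal N$, add $\xi D/K^2$ to $\phi'$ and truncate it to $[0,B]$. Each step lowers $\nu((\phi-\phi')^2)$ by at least $\xi^2/K^2$. Hence there are at most $n^{\eta/12}B^{O(1)}$ steps, and the possible outputs form a thin family. By Lemma \ref{count}(i) and the formula for $\nu(R^2)$, replacing $\phi\nu$ with $\phi'\nu$ in a dual function changes it by a small amount in $L^2(\nu)$. Let $\mathcal X$ consist of the dual functions of the outputs.
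\end{proof}

\begin{theorem}\label{poisson}
Let $O_i$ be the set of open pairs after step $i$ of a tame process. Then \whp, for all $i$,
\[
\int_{O_i}\min\{e^{X_i},B\}\,d\nu\le1+\frac1B\qquad\text{and}\qquad\nu(O_i)\le\nu(e^{-X_i})+\frac2B.
\]
\end{theorem}
\begin{proof}
For $g\ne f$, let $Z_j(g,f)$ be the total weight of the copies $Q\ni g,f$ with $Q-g-f\subset G_{j-1}$, and let $Z_j(g,g)=0$. Put
\[
z_j=\min\{Z_j,1\},\qquad Y_i(g)=\sum_{j\le i}\sum_f\pi_j(f)z_j(g,f).
\]
We claim that \whp\ $\nu(|Y_i-X_i|)$ is small for all $i$.

The difference $Z_j-z_j$ is at most the sum of $\kappa(Q)\kappa(Q')$ over ordered pairs of distinct copies counted by $Z_j$. So replacing $z_j$ by $Z_j$ changes $Y_i$ in $L^1(\nu)$ by at most
\[
Bm_0\sum_{g\ne f}\nu(g)\nu(f)\sum_{\substack{Q\ne Q'\\ g,f\in Q\cap Q'}}\kappa(Q)\kappa(Q')\mathbf 1\{(Q\cup Q')-g-f\subset G_m\}.
\]
Bound the expectation using Lemma \ref{mom}(i). The sum over $g,f,Q$, with the prefactor, contributes $B^{O(1)}$. The copies $Q'$ meeting $Q$ in a given set $T$ contribute $B^{O(1)}(q/m_0)^{|T|-1}$, where $2\le|T|\le h-1$. So the change is small \whp. Next,
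\[
\sum_f\pi_j(f)Z_j(\cdot,f)=(h-1)\Lambda(\cdot,\pi_j/m_0,\hG_{j-1},\dots,\hG_{j-1}).
\]
By Lemma \ref{double}(ii), replacing $\hG$ by $W$ here costs $b/m_0$ times a small quantity. The result differs from $X_j-X_{j-1}$ by at most $B^{O(1)}(b/m_0)^2$. Summing over $j$ proves the claim.

Let $e_j$ be the pair added at step $j$, if any, and put
\[
P_i(g)=\min\{e^{Y_i(g)},B\}\prod_{j\le i}\big(1-z_j(g,e_j)\big).
\]
Since $Y_i$ is predictable and $(1-x)e^x\le1$, this is a supermartingale starting at $1$. Stop if the first bound in \eqref{ext} fails for the current graph. Until then $\nu(z_j(\cdot,f))\le B^{O(1)}/m_0$ for all $f$. So for fixed $0\le\psi\le1$, the martingale part of $\nu(\psi P_i)$ has increments and predictable variation at most $B^{O(1)}/m_0$.

By Freedman's inequality, \whp\ $\nu(\psi P_i)$ exceeds $\nu(\psi)$ by at most a small amount, simultaneously for $\psi=1$ and for all $\psi=1/\min\{e^D,B\}$ with $D\in\mathcal X$. On $O_i$ the product in $P_i$ equals $1$. The first assertion follows by taking $\psi=1$, and the second by taking $D$ close to $X_i$.
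\end{proof}

We record two consequences. Restrict each $\pi_j$ to a subset of $\{X_{j-1}<K\}$, and let $W'$ be the sum of these restrictions divided by $m_0$. Since $X_j\le X_{j-1}+1$, telescoping gives
\begin{equation}\label{tele}
\Lambda(W',\dots,W')\le h(K+1)|W'|.
\end{equation}

Unless stated otherwise, $\nu$ is uniform and $\kappa=1$. A set of $j$ edges of $H$ spanning $v'$ vertices then contributes $O(n^{2j-v'})$ to $\Lambda(f_I;\nu)$. Our graphs are strictly $2$-balanced, that is, $\frac{v'-2}{j-1}>\frac{v-2}{h-1}$ for $2\le j<h$. So the spread assumption holds for some $\eta$. View $w=NW_m$ as a kernel with zero diagonal. Then $X_m\ge cT_w-1/B$, since non-injective maps contribute $B^{O(1)}/n$. The same comparison holds for any measure below $W_m$.

If $r\le B^{1/4}$ and $m\le B^{1/2}m_0$, the Achlioptas process is tame by \eqref{basic}. If also $r\to\infty$ and $m\gg M$, then \eqref{alive} and Theorem \ref{poisson} show that \whp\ either the player loses within $2m$ rounds or
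\begin{equation}\label{few}
\delta_m\le\delta\qquad\text{and}\qquad\E\min\{T_w,1\}\le C\delta .
\end{equation}

\section{Avoiding $K_t$}

Call a symmetric matrix $u$ with entries in $(0,1]$ \emph{admissible} if, for every $z\in[0,1]$, the proportion of entries that are at most $z$ is at most $z$. Let $K_t^-$ be $K_t$ minus an edge, and define
\begin{equation}\label{gamma}
\gamma_t=\sup_{u}\ \min_{x_1,\dots,x_t}\ \frac1{h-1}\sum_{ij\in K_t^-}\log\frac1{u(x_i,x_j)}.
\end{equation}
Here $u$ ranges over admissible matrices of all sizes, and the indices need not be distinct. The stated bounds on $\gamma_t$ are proved in Lemma \ref{gb}.

\step{Lower bound:}
Let $m=Me^{(\gamma_t-\zeta)r}$. Fix an admissible $k\times k$ matrix $u$ whose value in \eqref{gamma} exceeds $\gamma_t-\zeta/2$. Split the vertices into $k$ equal parts, and rank the pairs by the corresponding entries, larger entries first. Stop if $\delta_i>\delta/4$ or no offer is open.

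Since $r\ll\log n$, we have $\delta\to0$. By \eqref{rank}, a pair with entry $z$ is added with probability at most $z^re^{o(r)}/N$ per round. By Lemma \ref{mom}(i), the expected final proportion of closed pairs is at most
\[
(m/m_0)^{h-1}e^{-(h-1)(\gamma_t-\zeta/2)r+o(r)}=o(\delta).
\]
The probability of stopping for lack of an open offer is at most $m(\delta/3)^r\le(e/3)^r=o(1)$.

\step{Upper bound:}
Let $m=\frac12Me^{(\gamma_t+\zeta)r}$ and $\tau=m/m_0$. We show that \eqref{few} is impossible. Put $u=\min\{(w/\tau)^{1/r},1\}$. For $z<1$ and $S=\{u\le z\}$, summing \eqref{basic} over the rounds gives $z^r\ge(\nu(S)-m/N)_+^r$. Hence $\nu(S)\le z+o(1)$.

Fix a small $\xi>0$ and then a large $k$. Sample $k$ independent vertices and consider the $k\times k$ matrix that $u$ induces on them. By Chebyshev's inequality on a finite grid of values, with probability at least $1/2$ the proportion of its entries that are at most $z$ is at most $z+\xi$ for all $z<1$. In that event $\min\{u+\xi,1\}$ is admissible on the sample.

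Some choice of indices then has product at least $e^{-(h-1)\gamma_t}$ over $K_t^-$. We may give the two nonadjacent vertices the same index, by copying the better one. Every factor is at least $e^{-h}$. So for small $\xi$ the $t-1$ indices are distinct, and the product for $u$ itself is at least $p=e^{-(h-1)(\gamma_t+\zeta/2)}$.

Thus a random $(t-1)$-tuple, with its last vertex doubled, has product at least $p$ with probability at least $k^{-t}/2$. Resample the last vertex and apply the Cauchy--Schwarz inequality. We find that a random $t$-tuple has product at least $p$ with probability at least $k^{-2t}/4$. Therefore $T_w\ge c\tau^{h-1}p^r\gg\delta$ on a constant proportion of the pairs. As $\delta\to0$, this contradicts \eqref{few}.\qed

\section{Avoiding odd cycles}

Put $\ell=t-1$ and $y=\min\{\delta,1/r\}$, so that $L=m_0y^{1/\ell}$. If $r\delta\le1$, then $L=M$ and $F=\Theta(M)$.

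We may assume $r\le r_1=\lfloor1.58\log n\rfloor$. Indeed, for the triangle $F\ge n^{2.01}$ when $r_1\le r\le3\log n$, and always $2^r\sqrt L\le F\le2^rn^2$. So the claimed threshold is $\Theta(n^2)$ for all $r\ge r_1$, and extra offers can be ignored.

\step{Lower bound:}
By Lemma \ref{greedy} we may assume $r\delta>1$. Put $\tilde m=m(1-m/N)^{-r}$. If $m$ is of smaller order than the claimed threshold, then $\tilde m\ll F$. This is clear when $r\le c\log n$. For the triangle it holds because $z\ll\log(1+Z)$ implies $ze^{3z}\ll Z$, which we apply with $z=rm/n^2$ and $Z=rF/n^2$.

Let $\sigma=1/(1+L^{1/r})$. Then
\[
F\sigma^r=1,\qquad F(1-\sigma)^r=L,\qquad\sigma\ge1/(2r).
\]
For $r\le c\log n$ we have $\sigma\le e^{-1/c}$. For the triangle, $r\le r_1$ gives $\sigma<9/32$. Put $\sigma'=\sigma-1/(4r)$ and $a=\sqrt{2\sigma'}\le3/4$.

Give vertex $i$ the \emph{position} $i/n$. Let $V_1$ be the set of vertices of position at most $a$, split into two sides by parity, and let $V_2$ be the rest. Rank the pairs in the following order.
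\begin{enumerate}
\item \emph{Heavy} pairs, which join the two sides of $V_1$. A smaller maximum position is better.
\item Pairs inside $V_2$, all tied.
\item \emph{Cross} pairs, between $V_1$ and $V_2$. A larger position in $V_1$ is better.
\item \emph{Forbidden} pairs, inside one side of $V_1$.
\end{enumerate}
The heavy pairs and the forbidden pairs each have proportion $\sigma'+O(1/n)$. Stop if more than $N/(8r)$ non-forbidden pairs are closed, or if every offer is closed or forbidden. The second reason has probability at most $\tilde m\sigma^r=o(1)$.

For the first reason we count paths of length $\ell$ in the stopped process. A heavy path has even length, so it closes a forbidden pair. A pair inside $V_2$ is taken only if no open heavy pair is offered, and it is then uniform among $\Omega(N)$ pairs. For these pairs Lemma \ref{mom} applies with
\[
p_f=p:=C\tilde m(1-\sigma)^r/N=o(L/N).
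\]
So the expected number of paths inside $V_2$ is at most $n^{\ell+1}p^\ell=o(N/r)$.

Every other path has a cross edge. We claim that it satisfies $\prod_fu(f)\le(1-\sigma)^\ell-\Omega(1)$. When $\sigma$ is below a small constant, this holds because cross pairs have $u\le\sigma+2a+o(1)$. For the triangle, a cross pair at position $x\le a$ has $u=\sigma'+2(1-a)x+o(1)$, and a heavy pair at the same vertex has $u\le1-x^2/2+o(1)$. Inequality \ref{tri} bounds their product. If the second edge is not heavy, it has $u\le1-\sigma+o(1)$, while the cross edge has $u\le1-\sigma-(1-a)^2+o(1)$. This proves the claim.

By \eqref{rank} and Lemma \ref{mom}, such a path is present with probability at most $r^\ell e^{-\Omega(r)}p^\ell$. These paths also number $o(N/r)$ in expectation, so \whp\ we never stop.

\step{Upper bound:}
The process need not be tame, so we thin it. Put $\lambda=y^{-(\ell-1)/\ell}=n^{o(1)}$ and $b=\sqrt B\,m_0/m\le B$. Call $f$ \emph{light} in round $i$ if $NW_{i-1}(f)<\lambda$. Record the chosen edge at random in such a way that $\pi_i(f)=\min\{\rho_i(f),b/N\}$ for light $f$, and $\pi_i(f)=0$ otherwise. The recorded process is tame. Let $S$ be the set of pairs that are still light at the end, and put $z=1-\nu(S)$.

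Call a light pair \emph{capped} in round $i$ if $\rho_i(f)>b/N$. Each pair is capped in at most $2\lambda m/\sqrt B$ rounds. So in at least half of the rounds only $o(yN)$ pairs are capped. The expected number of pairs chosen while light is at most $(\lambda+1)m_0+4r\lambda m/\sqrt B=o(yN)$. Applying \eqref{basic} to the uncapped pairs of $S$, we get \whp
\[
W_m(S)\ge\frac m{2m_0}(1-z-y)_+^r .
\]
Now apply Lemma \ref{walk} with $U=\min\{w/\lambda,1\}$ and $K=c\lambda^\ell$. Together with the second assertion of Theorem \ref{poisson}, it gives $z+W_m(S)/\lambda\le\delta_m+Cy$. Hence
\begin{equation}\label{odd}
z+\frac{m}{2L}\,y\,(1-z-y)_+^r\le\delta_m+Cy .
\end{equation}

Suppose that \eqref{alive} holds, with $\omega\to\infty$ slowly. If $r\delta\le1$, then $\delta_m\le\delta=y\le1/r$. So \eqref{odd} gives $z=O(1/r)$ and then $m=O(L)$, a contradiction.

Otherwise $y=1/r$. Write $z=\delta_m+(C-x)/r$ with $x\ge0$, and put $D=1-\delta_m-(C+1)/r$. If $D>0$, then \eqref{odd} gives
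\[
x\ge\frac m{2L}(D+x/r)^r\ge\frac m{2L}D^r(1+x).
\]
So in any case $D\le(2L/m)^{1/r}$. Adding \eqref{alive} and raising to the power $r$, we obtain
\[
m\le C\omega\big(1-m/N+L^{1/r}\big)^r\le C\omega F .
\]
This rules out $m\gg F$.

For the triangle, suppose that $m\ge n^2/r$. Then $2^rL\ge F\ge n^{2-o(1)}$, so $r=\Omega(\log n)$ and $L^{1/r}=O(1)$. Thus the last display gives $m\le C\omega Fe^{-crm/n^2}$, and this also holds when $m<n^2/r$. It follows that $rm/n^2\le C\omega\log(1+rF/n^2)$, which completes the proof.\qed

\section{Avoiding even cycles and $K_{t,t}$}

\subsection{Lower bound for $r\le n^{\alpha-\zeta}$}

Put $x=r\delta$. By Lemma \ref{greedy} we may assume that $x\to\infty$ and $(m/m_0)^{h-1}\ll\delta^{h-v+1}\log x$. Divide half of the vertices into $\ell=\lceil1/\delta\rceil$ equal \emph{blocks}. In each block we maintain an auxiliary graph, initially empty.

In each round, scan the offers in order. If an offer lies in a block and is an open non-edge of its auxiliary graph, add it to that graph. If it is also open in the real graph, choose it and end the round. If the scan ends without a choice, choose the first open offer that is not inside a block, and call it a \emph{stray} edge.

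Each auxiliary graph follows the $H$-free process and contains the real edges of its block. By \eqref{bk}, with probability $1-o(1)$ it keeps at least $c(n/\ell)^2/\sqrt x$ open non-edges during its first
\[
I=c(n/\ell)^{2-(v-2)/(h-1)}(\log x)^{1/(h-1)}
\]
steps. Our assumption on $m$ says that $m\ll\ell I$. For a small constant $c'$, stop as soon as one of the following occurs.
\begin{description}
\item[(a)] The auxiliary graphs have fewer than $2c'\delta N/\sqrt x$ open non-edges in total.
\item[(b)] More than $c'\delta N/\sqrt x$ pairs are closed by copies that use a stray edge.
\item[(c)] No edge can be chosen.
\end{description}
Since $H$ is $2$-edge-connected, a pair closed without stray edges lies in a block and is closed in its auxiliary graph. So before we stop, each auxiliary addition ends the round with probability at least $1/2$. The expected number of additions is therefore at most $2m=o(\ell I)$. Hence \whp\ at least half of the blocks both take fewer than $I$ steps and obey the bound above, so (a) does not occur.

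A round produces a stray edge with probability at most $e^{-c'\sqrt x}$, and this edge is uniform among at least $N/2$ pairs. With $p=m/N$, Lemma \ref{mom} applies with $p_f=2rp$ inside blocks and $p_f=2pe^{-c'\sqrt x}$ elsewhere. These values sum to $O(xpn)$ at each vertex. Count copies of $H$ minus an edge along a spanning tree through a stray edge. The expected number of pairs in (b) is at most
\[
Cn^2pe^{-c'\sqrt x}(xpn)^{v-2}(xp/\delta)^{h-v}\le CN\delta x^{h-1}e^{-c'\sqrt x}=o(\delta N/\sqrt x).
\]
Finally, before we stop at most $\delta N/3$ pairs are closed or inside a block. So (c) has probability at most $m(\delta/2)^r=2^{-r}m/M=o(1)$.\qed

\subsection{Upper bound for $r\le B^{1/4}$}

Let $m=\tau m_0$ with $\tau^{h-1}\gg\delta+\delta^{h-v+1}\log(1+r\delta)$ and $\tau\le\log n$. Suppose that the player survives $2m$ rounds. We may assume \eqref{few} and the conclusion of Theorem \ref{poisson}. Then for all $i\le m$,
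\[
\int_{O_i}(\min\{e^{X_i},B\}-1)\,d\nu\le2\delta .
\]
With $K=\log(3+16r\delta)$, the set $O_i\cap\{X_i\ge K\}$ has $\nu$-measure at most $1/(8r)$. Hence it has $\rho_{i+1}$-measure at most $1/4$. The sum of $\rho_{i+1}(E\setminus O_i)$ up to the first loss has expectation at most $1$, so we may assume it is at most $m/4$.

Thus restricting each $\rho_j$ to $\{X_{j-1}<K\}$ gives a measure $W'$ of mass at least $\tau/2$. By \eqref{tele} and Markov's inequality, half of this mass lies where $\Lambda(\cdot,W',\dots,W')\le2h(K+1)$. Apply Lemma \ref{bip} to the restriction of $NW'$ to these pairs. With \eqref{few} it gives $\tau^{h-1}\le C(\delta+K\delta^{h-v+1})$, a contradiction.\qed

\subsection{Upper bound for larger $r\le n^{\alpha-\zeta}$}

Now $r$ is at least a fixed power of $n$, and the claimed threshold is $\Theta(m_0(\log n)^{1/(h-1)})$. Rename $\zeta$ so that $r\le n^{\alpha-4\zeta}$. Take $\eta$ from Lemma \ref{super}, and choose $B$ afresh for this $\eta$. We find a suitable measure $\nu$ by conditioning on an initial segment. This entropy device is used in a related way in \cite{KoS}.

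Suppose that some strategy survives $m\gg m_0(\log n)^{1/(h-1)}$ rounds with probability bounded away from zero. By \eqref{basic}, there are at least $(N/(3r))^m$ sequences of $m$ distinct pairs that form an $H$-free graph. Let $(e_1,\dots,e_m)$ be a uniformly random such sequence. It is exchangeable. Choose $m'=\tau m_0\ll m$ with $(\log n)^{1/(h-1)}\ll\tau\le\log n$. Choose $m''=m_0n^{-c'}$, where $c'=c'(\eta,H)>0$ is small enough that $(\log|\mathcal X|)/m''$ is small in Lemma \ref{double}.

\step{Step 1: the measure $\nu$.}
Let $d_i$ be $\log N$ minus the conditional entropy of $e_{i+1}$ given $e_1,\dots,e_i$. These numbers are nondecreasing, lie in $[0,\log N]$, and have average at most $\log(3r)$. So $d_i\le(\alpha-3\zeta)\log n$ for $i\le\zeta m$. By averaging, some such $i$ has
\[
d_{i+m'}-d_i=o(\log n),\qquad d_{i+m''}-d_i=O(n^{-c'}\log n).
\]

Let $\rho_j$ now denote the law of $e_j$ given its predecessors, and put $\bar\nu=\rho_{i+1}$. Write $\KL$ for relative entropy. The relative entropy of $\bar\nu$ from the uniform measure has mean $d_i$, and $\E\,\KL(\rho_{j+1}\|\bar\nu)=d_j-d_i$ for $j\ge i$. We use the standard bound $\rho\{\rho>R\rho'\}\le(\KL(\rho\|\rho')+1)/\log R$. It shows that $E_0=\{N\bar\nu\le n^{\alpha-2\zeta}\}$ has $\E\bar\nu(E_0)\ge\zeta$. By Markov's inequality and the chain rule, we can fix $e_1,\dots,e_i$ so that, conditionally:
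\begin{description}
\item[(a)] $\bar\nu(E_0)\ge\zeta/2$;
\item[(b)] the expected number of $j\in(i,i+m']$ with $\rho_j(e_j)>\sqrt B\,\bar\nu(e_j)$ is $o(m')$;
\item[(c)] the law of $(e_{i+1},\dots,e_{i+m''})$ has relative entropy $O(m''n^{-c'}\log n)$ from $\bar\nu^{\otimes m''}$.
\end{description}

Let $\nu$ be $\bar\nu$ conditioned on $E_0$, and take the weights $\kappa$ from Lemma \ref{super}. For $i<j\le i+m'$, record $e_j$ if $e_j\in E_0$ and $\rho_j(e_j)\le\sqrt B\,\bar\nu(e_j)$. This process is tame with $b=\sqrt B$. Let $W$ be its final measure, and put $\sigma=\tau\bar\nu(E_0)$.

\step{Step 2: comparing $W$ with $\sigma\nu$.}
Let $C_0$ be a constant upper bound for $\Lambda(\cdot,\nu,\dots,\nu)$. Let $\mathcal T$ consist of the functions $1$, $D$ and $(C_0-D)_+$ for $D\in\mathcal X$, each multiplied by $\mathbf 1_{E_0}$. By exchangeability and convexity,
\[
\E\max_{\psi\in\mathcal T}\Big|\frac1{m'}\sum_{j=1}^{m'}\psi(e_{i+j})-\bar\nu(\psi)\Big|
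\le\E\max_{\psi\in\mathcal T}\Big|\frac1{m''}\sum_{j=1}^{m''}\psi(e_{i+j})-\bar\nu(\psi)\Big| .
\]
Use (c), Hoeffding's lemma and the inequality $\E_PY\le\KL(P\|P')+\log\E_{P'}e^Y$. They bound the right side by
\[
B^{O(1)}\big(n^{-c'}\log n+\log(2|\mathcal T|)/m''\big)^{1/2},
\]
which is small. By (b), Markov's inequality and Freedman's inequality, \whp\ $|W|=(1+o(1))\sigma$ and
\begin{equation}\label{dom}
W(\psi)\le\sigma\nu(\psi)+o(1)
\end{equation}
uniformly for $\psi\in\mathcal T$. Since $W\le B\nu$, Lemma \ref{double}(i) extends \eqref{dom} to $D$ and $(C_0-D)_+$ for every dual function $D$ of measures at most $B\nu$.

\step{Step 3: counting copies.}
Only open pairs are ever added. By Theorem \ref{poisson}, the open pairs with $X_j\ge\log B$ have $\nu$-measure at most $2/B$. So with $K=\log B$, the measure $W'$ in \eqref{tele} can be taken to have mass at least $|W|-2\tau/\sqrt B$. Put $\mu=W'/\sigma$. Let $D_l$ be the dual function of $l$ copies of $\mu$ and $h-1-l$ copies of $\nu$.

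Put the restriction of $\nu$ to $\{D_l>C_0\}$ in the free slot of $D_l$, and use \eqref{dom} to replace each $\mu$ by $\nu$ in turn. This shows that $\nu((D_l-C_0)_+)=o(1)$. By \eqref{dom} again,
\[
\mu(D_l)\ge C_0|\mu|-\mu\big((C_0-D_l)_+\big)\ge\nu(\min\{D_l,C_0\})-o(1)=\nu(D_l)-o(1).
\]
Since $\mu(D_l)=\nu(D_{l+1})$ for $l<h-1$, we conclude that $\Lambda(\mu,\dots,\mu)\ge\Lambda(\nu,\dots,\nu)-o(1)\ge c$. Now \eqref{tele} gives $\sigma^{h-1}=O(\log n)$. This contradicts the choice of $\tau$.\qed

\subsection{The range $r\ge n^{\alpha+\zeta}$}

For the four graphs in question, $\ex(n,H)=\Theta(n^{1+\beta/(1+\beta)})$. For $H=C_{2k}$ this order is attained by graphs of girth greater than $2k$ (see \cite{FS}). Following \cite{MS}, blow up such a graph, or a dense $K_{3,3}$-free graph, and keep only a matching between any two adjacent classes. The projection to the original graph is injective on neighborhoods, so the result is $H$-free.

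\step{Lower bound:}
Ignoring offers if necessary, assume $r^{1+\beta}\le n$ and $m\ll nr^\beta$. For $1\le j\le\lceil\log_2(3\log n)\rceil$, reserve $n2^{-j}$ vertices as \emph{level} $j$. On them place the blow-up of such a graph with $(cr8^{-j})^{1+\beta}$ vertices. For small $c$ the blow-up has at least $2^{j+1}N/r$ pairs. Half of these remain compatible with the matchings until the level has received $nr^\beta2^{-O(j)}$ edges.

Always choose a compatible offer of the lowest possible level. While no level has reached its limit, the first $j$ levels all fail in a given round with probability at most $\exp(-2^j)$. By Markov's inequality, some level reaches its limit with probability at most $\frac m{nr^\beta}\sum_j2^{O(j)}\exp(-2^{j-1})=o(1)$. All levels fail in some round with probability at most $mn^{-3}$.

\step{Upper bound:}
The bound $\ex(n,H)$ is trivial, so assume $m\gg nr^\beta$ and $rm=o(n^2)$. Each offer not seen before is uniform among the unseen pairs. Thus \whp\ all offers lie in a copy of $G(n,p)$ with $p=4rm/n^2\ge n^{-\alpha+\zeta}$. For such $p$, \whp\ every $H$-free subgraph of $G(n,p)$ has $O(n(pn)^{\beta/(1+\beta)})$ edges \cite[Sections 1 and 7]{MS}. This is $o(m)$.\qed

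\section{The limit law for fixed $r$}

Put $n_s=n^{v-\theta(h-s)}$ and $n_{k-1}=M(n_k/n^2)^r$. We use the following facts from \cite[Sections 3, 4, 6 and the appendices]{KLS}. First, $n_0=1$, while $n_1,\dots,n_s$ and $n^2/n_s$ are positive powers of $n$. In particular $n_{k-1}\ll n_k$. Second, if $|S|=s$ and a vertex set $U$ contains the ends of an edge of $S$, then $U$ spans at most $(|U|-2)(h-s)/(v-2)$ edges of $H-S$.

A \emph{$k$-gap} is a copy of $H$ in $K_n$ with at most $k$ edges missing from the current graph. A \emph{gap} is an $s$-gap. A gap is \emph{bad} if, when it arises, it shares a missing pair with another gap, and \emph{good} otherwise. Good gaps have disjoint sets of missing pairs. By \emph{time} $z$ we mean round $zM/2$, and we consider $z\le x$.

Under any strategy the expected number of bad gaps is $o(n_s)$. Indeed, a bad gap yields copies $Q\ne Q'$ and intersecting $s$-sets $S,S'$ with $Q-S$ and $Q'-S'$ both present. By Lemma \ref{mom}, the first graph contributes $O(n_s)$. If the two share $v'<v$ vertices, the second contributes $O((n_s/n^2)^{(v-v')/(v-2)})=o(1)$. If they share all vertices, it contributes $O(n^{-\theta})$, because $Q-S$ determines $Q$.

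The expected number of $(s-1)$-gaps is also $o(n_s)$. Suppose for now that $(H,r)\ne(K_4,2)$. By Inequality \ref{th}, Lemma \ref{count} applies at scale $M$ to the form counting embeddings of $H-S$, normalized so that $\Lambda(\nu,\dots,\nu)=1$. So \whp\ the number of good gaps at every time $z$ is
\begin{equation}\label{gaps}
\Big(\frac{z^{h-s}}{|\mathrm{Aut}\,H|}\sum_{|S|=s}t(H-S,\bar w)+o(1)\Big)n_s,
\end{equation}
where $\bar w\le2r$ is the average of the kernels $N\rho_i$ so far.

Identify the vertices with intervals of length $1/n$. After random orientation and perturbation, the offers of a round are within $o(1)$ in total variation of independent uniform points of $[0,1]^2$. Hence $\bar w$ is within $o(1)$ in $L^1$ of a feasible function. Conversely, the player can imitate any fixed feasible function with error $o(1)$ in $L^1$.

\step{Lower bound:}
Fix a feasible $w$ that nearly attains $\mu_*$, and define $c_k'$ from it just as $c_k$ is defined from $\mu_*$. For a pair $f$, let $k(f)$ be the least $k\le s$ such that $f$ is missing from a $k$-gap, or $\infty$ if there is none. If all offers have $k(f)=\infty$, imitate $w$. Otherwise take an offer with the largest $k(f)$, as in \cite{KLS}. Only $o(N)$ pairs have finite $k(f)$ \whp, so \eqref{gaps} holds with $w$ in place of $\bar w$.

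We claim that \whp, at every time $z$, there are at most $(c_k'z^{y_k}+o(1))n_k$ good $k$-gaps and $o(n_k)$ bad ones. This holds for $k=s$. Assume it for some $k\ge1$, and stop if it fails. A new $(k-1)$-gap arises only if all offers are missing from $k$-gaps. This has probability at most
\begin{equation}\label{rate}
\big((2kc_k'z^{y_k}+o(1))\,n_k/n^2\big)^r,
\end{equation}
and such a round creates at most one good $(k-1)$-gap. The sum of \eqref{rate} up to time $z$ is $(c_{k-1}'z^{y_{k-1}}+o(1))n_{k-1}$. A given bad $k$-gap gains an edge with probability $O(n^{-2}(n_k/n^2)^{r-1})$ per round. So $o(n_{k-1})$ bad $(k-1)$-gaps are expected.

For $k\ge2$, the inequalities of Freedman and Markov complete the induction. For $k=1$, \eqref{rate} bounds the probability of losing in a round. The player therefore survives with probability at least $\exp(-c_0'x^{y_0})-o(1)$, and $c_0'$ can be made arbitrarily close to $c_0$.

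\step{Upper bound:}
We claim that under any strategy there are \whp\ at least $(c_kz^{y_k}-o(1))n_k$ good $k$-gaps at every time $z$. For $k=s$ this follows from \eqref{gaps}. In passing from $k$ to $k-1$, we need only consider times when there are fewer than $c_{k-1}x^{y_{k-1}}n_{k-1}+1=o(n_k)$ good $(k-1)$-gaps. The good gaps with exactly $k$ missing edges then supply $(kc_kz^{y_k}-o(1))n_k$ distinct pairs. If all offers are among these pairs, a new good $(k-1)$-gap is forced.

So \eqref{rate}, with $c_k$ in place of $c'_k$, is now a lower bound for the rate. Freedman's inequality completes the induction for $k\ge2$. For $k=1$ we find that the survival probability is at most $\exp(-c_0x^{y_0})+o(1)$.

\step{The case $(K_4,2)$:}
Here $s=2$ and $\theta=10/19$. Three of the graphs $H-S$ are $4$-cycles, and Lemma \ref{count} applies to them because $\theta<2/3$. Since $t(C_4,w)\ge1$, the upper bound holds with $\mu_*=3$.

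The other graphs $H-S$ are triangles with a pendant edge. In the lower bound, replace the imitation of $w$ by taking the first offer that creates no triangle, if there is one. With $p=n^{-\theta}$, \whp\ all degrees are $O(np)$, so there are $O(n^3p^2)=o(N)$ paths of length two. Thus $\bar w\to1$ in $L^1$. A triangle is created only if the other offer also lies in a set of $o(N)$ pairs. So \whp\ there are $o(n^3p^3)$ triangles, and they contribute $o(n_s)$ gaps. The rest of the proof is unchanged.

\step{The constant $\mu_*$:}
A feasible $w$ has $\int_Sw\ge|S|^r$ for every symmetric set $S$. So $\{w\le z^r\}$ has measure at most $z$, and $\int\log w\ge-r$. Jensen's inequality then gives $\mu_*>0$. Sidorenko's inequality $t(J,w)\ge(\int w)^{e(J)}$ holds for paths \cite{BR}, and for bipartite graphs with a vertex joined to the whole other side \cite{CFS}. For cycles and for $K_{t,t}$, where $s<t$, this covers every $H-S$. So $w=1$ is optimal for these graphs.\qed

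\section{Concluding remarks}

\begin{itemize}
\item For non-bipartite $H$ and $r\ge3\log n$, the player can respect a fixed bipartition, so the threshold is $n^2$. For longer odd cycles and for cliques, we have not determined the exponent throughout the remaining range $r=\Theta(\log n)$. For cliques it would also be good to evaluate $\gamma_t$ and to remove the factor $e^{o(r)}$.
\item For $C_4$, $C_6$, $C_{10}$ and $K_{3,3}$, only $r=n^{\alpha+o(1)}$ is left. For the other bipartite graphs, the argument of Section 6.4 gives the same answer above $n^{\alpha}$ whenever the required dense graphs exist.
\item The two cases missing from Theorem \ref{law} are those in which a typical pair completes a bounded but nonvanishing expected number of copies of $K_{t-1}$. We do not know the limit there, or for general graphs.
\end{itemize}

\appendix
\section{Supporting results}

\begin{lemma}\label{gb}
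We have $\frac{\log(t-2)}{h-1}\le\gamma_t\le1$ and $\gamma_t\ge1-O(\log t/t)$.
\end{lemma}
\begin{proof}
For admissible $u$ the mean of $\log(1/u)$ is at most $1$, so random indices give $\gamma_t\le1$. The matrix of order $t-2$ with $1/(t-2)$ on the diagonal and $1$ elsewhere gives the first lower bound, because $K_t^-$ is not $(t-2)$-colorable.

For the last bound take an odd $k\in\{t,t+1\}$ and $u(x,y)=(2d+1)/k$, where $d$ is the cyclic distance in $\mathbb Z_k$. This matrix is admissible, and $\log(1/u)$ has mean $1-O(\log k/k)$. As a function of $d$, $\log(1/u)$ is convex and decreases to $0$. So it is a nonnegative combination of the functions $(j-d)_+$ with $j<k/2$. Each of these is the size of an intersection of two arcs, so the circulant matrix $\log(1/u)$ is positive semidefinite. It stays so when its mean is subtracted. Hence $\sum_{i,j\le t}\log(1/u(x_i,x_j))\ge t^2-O(t\log t)$. The diagonal and the deleted edge account for $O(t\log t)$.
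\end{proof}

\begin{inequality}\label{tri}
If $0\le x\le a\le3/4$ and $\sigma=a^2/2$, then
\[
g(x):=(1-x^2/2)(\sigma+2(1-a)x)\le(1-\sigma)^2-6/512 .
\]
\end{inequality}
\begin{proof}
The derivative $-\sigma x+2(1-a)(1-3x^2/2)$ is nonnegative for $x\le1/2$, and at least $-17/128$ for $x\le3/4$. So $g(x)\le g(a)+17/512$. Also $(1-\sigma)^2-g(a)=(1-\sigma)(1-a)^2\ge23/512$.
\end{proof}

\begin{lemma}\label{super}
Let $H$ be $C_{2k}$ or $K_{t,t}$, and let $0<\zeta<\alpha$. There is $\eta>0$ such that for every probability measure $\nu\le n^{\alpha-\zeta}/N$ we have $\max\nu\le n^{-\eta}/m_0$, and there are weights $\kappa$ with
\[
\Lambda(\nu,\dots,\nu)\ge c,\qquad\Lambda(f_I;\nu)\le Cq^{|I|-1}\quad(1\le|I|<h).
\]
\end{lemma}
\begin{proof}
We use the balanced supersaturation theorems of Morris and Saxton \cite[Theorems 1.5 and 7.4]{MS}. For $K$ above a constant, they state the following.
\begin{itemize}
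\item A graph with $Kn^{1+1/k}$ edges has a family of $\Omega(K^{2k}n^2)$ copies of $C_{2k}$ in which any $j$ edges, $1\le j<2k$, lie in $O(K^{2k-j-(j-1)/(k-1)}n^{1-1/k})$ members.
\item A graph with $Kn^{2-1/t}$ edges has a family of $\Omega(K^{t^2}n^t)$ copies of $K_{t,t}$, with ordered sides, in which any $i\ge1$ vertices on the first side and $j\ge1$ on the second lie in $O((Kn^{1-1/t})^{t-i}K^{t(t-j)})$ members.
\end{itemize}
Put $N'=Nn^{\zeta-\alpha}$, which exceeds $m_0$ by a power of $n$. In a graph with $\Theta(N')$ edges, either family has $\Omega(R)$ members, where $R=(N')^h/m_0^{h-1}$. Substitution shows that a set $S$ of $1\le|S|<h$ edges lies in $O(\xi Rm_0^{|S|-1}/(N')^{|S|})$ members. For cycles, $\xi=n^{-\zeta(|S|-1)/(k-1)}$. For $K_{t,t}$, if $S$ spans $i$ and $j$ vertices on the two sides,
\[
\xi=n^{-(i-1)(t-j)/(t+1)-\zeta(t-i)(j-1)}(m_0/N')^{ij-|S|}.
\]
In both cases $\xi=1$ if $|S|=1$, and $\xi$ is a negative power of $n$ otherwise. So $\xi\le n^{-\eta(|S|-1)}$ for some $\eta>0$.

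Now include each pair $f$ independently with probability $N'\nu(f)$. If the sample has between $N'/2$ and $2N'$ edges, take such a family in it, and otherwise take the empty family. Let $\kappa(Q)$ be the probability that $Q$ is in the family, given that it is in the sample. The expected size of the family gives the first bound. The expected number of members containing $S$, given that $S$ is sampled, gives the second.
\end{proof}

\begin{inequality}\label{th}
Suppose $(H,r)\ne(K_4,2),(K_4,3),(K_5,2)$. If $j$ edges of $H$ span $v'$ vertices and $2\le j\le h-s$, then $\theta<(v'-2)/(j-1)$.
\end{inequality}
\begin{proof}
For cycles this follows from $\theta<1$. Otherwise, the appendices of \cite{KLS} show that $\theta<(v-2)/(h-s-1)$, which settles $v'=v$. For $v'<v$ we need $\theta<2/t$ for $K_t$, and $\theta<(2t-3)/(t^2-t-1)$ for $K_{t,t}$. These follow from the same bound when $s+1\le t/2$ and when $(s+1)(2t-3)\le t^2-2$, respectively.

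Since $s\le\log_2(t+1)$, only finitely many cases remain. For cliques they are $(t,r)=(5,3),(5,4),(7,2)$, where $\theta=\frac{29}{76},\frac{50}{133},\frac{42}{151}$. For $K_{t,t}$ they are $(t,r)=(3,2),(4,2),(4,3)$, where $\theta=\frac{18}{31},\frac{26}{59},\frac{28}{65}$. All six satisfy the required bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BR} G. R. Blakley and P. Roy, A H\"older type inequality for symmetric matrices with nonnegative entries, \emph{Proc. Amer. Math. Soc.} 16 (1965).
\bibitem{BF} T. Bohman and A. Frieze, Avoiding a giant component, \emph{Random Structures Algorithms} 19 (2001).
\bibitem{BK} T. Bohman and P. Keevash, The early evolution of the $H$-free process, \emph{Invent. Math.} 181 (2010).
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, An approximate version of Sidorenko's conjecture, \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, Extremal results in sparse pseudorandom graphs, \emph{Adv. Math.} 256 (2014).
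\bibitem{CG} D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016).
\bibitem{Fr} D. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{Fu} Z. F\"uredi, The maximum number of edges in a minimal graph of diameter 2, \emph{J. Graph Theory} 16 (1992).
\bibitem{FS} Z. F\"uredi and M. Simonovits, The history of degenerate (bipartite) extremal graph problems, in \emph{Erd\H os Centennial}, Springer, 2013.
\bibitem{KKS} Y. Kohayakawa, B. Kreuter and A. Steger, An extremal problem for random graphs and the number of graphs with large even-girth, \emph{Combinatorica} 18 (1998).
\bibitem{KoS} G. Kozma and W. Samotij, Lower tails via relative entropy, \emph{Ann. Probab.} 51 (2023).
\bibitem{KLS} M. Krivelevich, P.-S. Loh and B. Sudakov, Avoiding small subgraphs in Achlioptas processes, \emph{Random Structures Algorithms} 34 (2009); full version arXiv:0708.0443.
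\bibitem{KLuS} M. Krivelevich, E. Lubetzky and B. Sudakov, Hamiltonicity thresholds in Achlioptas processes, \emph{Random Structures Algorithms} 37 (2010).
\bibitem{KS} M. Krivelevich and R. Sp\"ohel, Creating small subgraphs in Achlioptas processes with growing parameter, \emph{SIAM J. Discrete Math.} 26 (2012).
\bibitem{MS} R. Morris and D. Saxton, The number of $C_{2\ell}$-free graphs, \emph{Adv. Math.} 298 (2016); arXiv:1309.2927.
\bibitem{MST} T. M\"utze, R. Sp\"ohel and H. Thomas, Small subgraphs in random graphs and the power of multiple choices, \emph{J. Combin. Theory Ser. B} 101 (2011).
\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan, Regularity, boosting, and efficiently simulating every high-entropy distribution, \emph{Proc. IEEE Conference on Computational Complexity}, 2009.
\end{thebibliography}
\end{document}
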